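\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Eigenvalue estimates for the Dirac operator depending on the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp monotonicity formula for the first eigenvalue of the spinor
Laplacian along the Ricci flow. It yields lower bounds for the Dirac spectrum that
contain Friedrich's inequality and require no condition on the divergence of the
curvature. In dimension three we obtain an estimate by the min-max width, and for
K\"ahler metrics in the anticanonical class an estimate by the mean scalar curvature.
\end{abstract}

\maketitle
\tableofcontents

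%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

Let $(M^n,g)$ be a closed Riemannian spin manifold, and let $R_0$ be the minimum of
its scalar curvature $R$. Friedrich \cite{Fr} bounded the eigenvalues $\lambda$ of the
Dirac operator $D$ by
\begin{equation}\label{friedrich}
\lambda^2\ \ge\ \frac{nR_0}{4(n-1)}\,.
\end{equation}
For $R_0>0$, equality is attained exactly when $M^n$ carries a real Killing spinor.
Hijazi \cite{Hi} replaced $R_0$ by the first eigenvalue of the conformal Laplacian, and
B\"ar \cite{B1} proved $\lambda^2\ge 4\pi/\mathrm{area}$ for all metrics on $S^2$.
Friedrich and Kirchberg \cite{FK1}, \cite{FK2} asked how the rest of the curvature
tensor improves \eqref{friedrich}, especially when $R_0\le0$. Their estimates involve
the Ricci and Weyl tensors, and they assume that the curvature tensor or the Weyl
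tensor is divergence free. Kirchberg \cite{Ki} later gave versions in which the
divergence appears as an error term.

The divergence of the curvature tensor is also the rate at which the spin connection
changes under the Ricci flow. If the metric evolves by this flow and a spinor field by
the heat equation, the two divergence terms cancel, for every metric. The remaining
curvature term, which contains the Weyl tensor, is absorbed into the square of a
twisted Dirac operator. In section 3 we deduce a sharp differential inequality for the
first eigenvalue of $\nabla^*\nabla$. For example, if the Ricci flow of $g$ is smooth
on $[0,T)$ and its volume tends to zero as $t\to T$, then
\begin{equation}\label{intro}
\lambda^2\ \ge\ \frac{R_0}{4}+\frac{R_0}{4(n-1)}\cdot
\frac{1}{1-\big(1-2R_0T/n\big)^{1+n/4}}\,.
\end{equation}
Here $R_0$ may have either sign, and for $R_0=0$ the limit is meant. If $R_0>0$, then
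$T\le n/(2R_0)$, and the largest value of $T$ gives back \eqref{friedrich}. A shorter
lifetime gives a better bound, and the bound remains positive if $R_0$ is zero or
slightly negative. A similar estimate holds at every time at which the flow is smooth
and has positive scalar curvature.

In several situations the flow can be eliminated from the statement. For K\"ahler
metrics in the anticanonical class with $R\ge0$, the spectrum is bounded from below by
the \emph{mean} scalar curvature. In section 4 we carry the estimate through Perelman's
surgeries. For every metric on a closed $3$-manifold with finite fundamental group, we
bound $\lambda^2$ in terms of $R_0$ and the min-max area $W$ of sweepouts by
$2$-spheres, with equality on the round sphere. In particular,
\[
\lambda^2\ \ge\ \frac{3\pi}{7\,W}\qquad\text{whenever } R\ge 0 .
\]
This is a three-dimensional counterpart of B\"ar's inequality, and an example shows
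that it does not follow from Hijazi's. In section 5 we prove that \eqref{friedrich} is
stable under a local isoperimetric condition, with no curvature bound other than
$R\ge R_0$. The pinching theorems in \cite{AS}, \cite{Va} and \cite{Ro} assume
bounded curvature.

Several ideas used here come from earlier work. Absorbing curvature into a twisted
Dirac operator goes back to Wang \cite{Wa} and to Dai, Wang and Wei \cite{DWW}, who
studied metrics with parallel spinors. Baldauf and Ozuch \cite{BO}, \cite{Ba} related
harmonic spinors to Perelman's functionals. Marques and Neves \cite{MN} obtained sharp
inequalities by comparing the width with the scalar curvature along the flow. Our
treatment of surgeries is modelled on that of Perelman's $\lambda$-functional in
\cite{P2}, \cite{KL}.

The results have two limitations. For $n>3$ they use the flow only up to its first
singular time. Moreover, we do not claim that the constant obtained for $R_0=0$ is
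optimal; on $S^2$ it is one third of B\"ar's.

%------------------------------------------------------------------
\section{The derivative of a spinor field along the Ricci flow}
%------------------------------------------------------------------

Let $n\ge2$, let $S$ be the spinor bundle, and let $(X_1,\dots,X_n)$ be a local
orthonormal frame. We sum over repeated indices and take real parts of Hermitian
products. Iterated derivatives $\nabla_i\nabla_j$ are tensorial, and
$\Delta=\nabla_j\nabla_j=-\nabla^*\nabla$. The Riemannian curvature tensor has the
components $K_{ijkl}=g(K(X_i,X_j)X_k,X_l)$, and the curvature of $S$ is
$C_{ij}=\frac14K_{ijkl}\,X_k\cdot X_l$. We shall use the standard formulas
\begin{gather}
D^2=\nabla^*\nabla+\tfrac14R,\label{SL}\\
X_k\cdot\nabla_k\nabla_i\psi=\nabla_iD\psi+\tfrac12\Ric(X_i)\cdot\psi,
\qquad X_i\cdot\Ric(X_i)=-R,\label{ric}\\
|X_i\cdot\varphi_i|^2\le n\sum_i|\varphi_i|^2\quad
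\text{for all spinors }\varphi_1,\dots,\varphi_n,\label{CS}\\
\nabla_jK_{jikl}=\nabla_l\Ric_{ik}-\nabla_k\Ric_{il}.\label{bianchi}
\end{gather}
By \eqref{SL} and \eqref{CS}, every compactly supported spinor field satisfies
\begin{equation}\label{hardy}
\frac14\int R\,|\psi|^2\ \le\ (n-1)\int|\nabla\psi|^2 .
\end{equation}
Denote by $\mu$ the smallest eigenvalue of $\nabla^*\nabla$ on $S$. Then
\begin{equation}\label{mu}
\lambda^2\ \ge\ \frac{R_0}{4}+\mu,\qquad \mu\ \ge\ \frac{R_0}{4(n-1)}\,.
\end{equation}
These two inequalities together give \eqref{friedrich}. Our aim is to improve the
second one.

Let $D_T$ be the Dirac operator of $S\otimes T^*M^n$, so that
$(D_T\Theta)_i=X_k\cdot\nabla_k\Theta_i$. The twisting curvature in its Weitzenb\"ock
formula is $-\frac12K_{jkil}X_j\cdot X_k\cdot\Theta_l=-2C_{il}\Theta_l$. Hence
\begin{equation}\label{twisted}
(D_T^2\Theta)_i\ =\ -\Delta\Theta_i+\frac R4\,\Theta_i-2C_{ij}\Theta_j .
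\end{equation}
From \eqref{ric} and \eqref{SL} we obtain
\begin{equation}\label{trace}
X_i\cdot(D_T\nabla\psi)_i\ =\ D^2\psi-\frac R2\,\psi\ =\
\nabla^*\nabla\psi-\frac R4\,\psi .
\end{equation}

Now let $g(t)$ solve $\partial_tg=-2\Ric$. As in \cite{Ha1}, we move the frames by
$\partial_tX_i=\Ric(X_i)$, which keeps them orthonormal. Lifting this motion to the
spin structure identifies the spinor bundles of all the metrics $g(t)$, together with
their Hermitian products and Clifford multiplications. Time derivatives always refer to
components in such frames.

\begin{lem}\label{lem-evol}
If $\partial_t\psi=\Delta\psi$, then $\Theta=\nabla\psi$ satisfies
\[
\partial_t\Theta\ =\ -D_T^2\Theta+\frac R4\,\Theta .
\]
\end{lem}

\begin{proof}
The Levi-Civita connection varies according to
\[
g\big((\partial_t\nabla)_YU,V\big)
=-(\nabla_Y\Ric)(U,V)-(\nabla_U\Ric)(Y,V)+(\nabla_V\Ric)(Y,U).
\]
Put $\omega_{kl}(Y)=g(\nabla_YX_k,X_l)$ for a fixed vector $Y$. Differentiating the
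metric, the connection and the frame, we find
\[
\partial_t\,\omega_{kl}(Y)=(\nabla_l\Ric)(Y,X_k)-(\nabla_k\Ric)(Y,X_l).
\]
By \eqref{bianchi}, the spin connection in the direction $X_i$ therefore changes at
the rate $\nabla_jC_{ji}$. The direction $X_i$ moves as well, and so
\[
\partial_t\Theta_i\ =\ \nabla_i\Delta\psi+\Ric_{ij}\Theta_j+(\nabla_jC_{ji})\psi .
\]
On the other hand, commuting derivatives twice gives
\[
\Delta\Theta_i=\nabla_j\big(\nabla_i\nabla_j\psi+C_{ji}\psi\big)
=\nabla_i\Delta\psi+\Ric_{ij}\Theta_j+(\nabla_jC_{ji})\psi+2C_{ji}\Theta_j .
\]
The divergence terms cancel in the difference, which is
$\partial_t\Theta_i-\Delta\Theta_i=2C_{ij}\Theta_j$. Now apply \eqref{twisted}.
\end{proof}

The volume form changes at the rate $-R$. Thus, on a closed manifold, the integrals
$N=\int|\psi|^2$ and $E=\int|\nabla\psi|^2$ of a solution of the heat equation satisfy
\begin{align}
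N'&=-2E-\int R\,|\psi|^2,\label{N}\\
E'&=-2\int|D_T\nabla\psi|^2-\frac12\int R\,|\nabla\psi|^2 .\label{E}
\end{align}
Only the scalar curvature appears explicitly in these formulas.

%------------------------------------------------------------------
\section{Estimates for smooth Ricci flows}
%------------------------------------------------------------------

In this section $g(t)$ is a smooth Ricci flow on a closed spin manifold, with
$g(0)=g$. We write $R_t$ for the minimum of its scalar curvature and $\mu(t)$ for the
first eigenvalue of $\nabla^*\nabla$ at time $t$. The letter $\lambda$ always denotes a
Dirac eigenvalue of the initial metric. The Rayleigh quotients depend smoothly on $t$,
so $\mu(t)$ is locally Lipschitz.

Fix a time $t_0$ and a spinor field $\psi$ with $\nabla^*\nabla\psi=\mu\psi$ and
$\int|\psi|^2=1$, where $\mu=\mu(t_0)$. Extend $\psi$ to later times by the heat
equation. Then $\mu(t)\le E/N$, with equality at $t_0$. At this time put
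\[
x\ :=\ \frac14\int R\,|\psi|^2 .
\]
By \eqref{hardy} we have $x\le(n-1)\mu$. Moreover, \eqref{CS}, \eqref{trace} and the
Cauchy--Schwarz inequality give
\[
\int|D_T\nabla\psi|^2\ \ge\ \frac1n\int\Big(\mu-\frac R4\Big)^2|\psi|^2\ \ge\
\frac1n(\mu-x)^2 .
\]
Inserting this into \eqref{N} and \eqref{E}, we obtain at $t_0$
\begin{equation}\label{F}
\Big(\frac EN\Big)'\ \le\ F(x)-\frac12R_{t_0}\,\mu,\qquad
F(x):=-\frac2n(\mu-x)^2+2\mu^2+4\mu x .
\end{equation}
The function $F$ is strictly increasing for $x\le(n+1)\mu$. Consequently,
\[
F(x)\ \le\ F\big((n-1)\mu\big)\ =\ c_n\,\mu^2,\qquad c_n:=\frac{2(n-1)(n+4)}{n}\,.
\]

To integrate the resulting inequality, we introduce the functions
\[
q(t):=1-\frac{2R_0t}{n},\qquad
\sigma(t):=c_n\int_0^tq(s)^{n/4}\,ds=\frac{4(n-1)}{R_0}\Big(1-q(t)^{1+n/4}\Big).
\]
For $R_0=0$ this means $\sigma(t)=c_nt$. The maximum principle for
$\partial_tR=\Delta R+2|\Ric|^2$ shows that $q(t)>0$ and $R_t\ge R_0/q(t)$ as long as
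the flow exists. Since $(q^{n/4})'=-\frac{R_0}{2q}\,q^{n/4}$, we have proved the
following monotonicity formula.

\begin{thm}\label{thm-mono}
Along any smooth Ricci flow on a closed spin manifold, the upper right derivative of
$\mu$ satisfies
\begin{equation}\label{ode}
\mu'\ \le\ c_n\,\mu^2-\frac12R_t\,\mu\ \le\ c_n\,\mu^2-\frac{R_0}{2q}\,\mu .
\end{equation}
If $\mu(t_1)>0$, then $\mu>0$ on $[0,t_1]$, and the function
\begin{equation}\label{mono}
t\ \longmapsto\ \sigma(t)+\frac{q(t)^{n/4}}{\mu(t)}
\end{equation}
is nondecreasing on this interval.
\end{thm}

If $g$ carries a real Killing spinor, then $g(t)=q(t)g$ and
$\mu(t)=R_0/(4(n-1)q(t))$. In this case \eqref{mono} is constant, so the theorem is
sharp in every dimension.

We now use the first inequality of \eqref{mu} at time $0$ and the second one at time
$t$.

\begin{thm}\label{thm-time}
Let $(M^n,g)$ be a closed Riemannian spin manifold. Suppose that its Ricci flow is
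smooth on $[0,t]$ and that $R_t>0$. Then every eigenvalue of the Dirac operator of $g$
satisfies
\begin{equation}\label{est-time}
\lambda^2\ \ge\ \frac{R_0}{4}+
\bigg(\sigma(t)+\frac{4(n-1)\,q(t)^{n/4}}{R_t}\bigg)^{-1}.
\end{equation}
\end{thm}

For $t=0$ this is \eqref{friedrich}. If $R_0>0$ and $g$ does not have constant Ricci
curvature, the strong maximum principle gives $R_t>R_0/q(t)$ for $t>0$. Then
\eqref{est-time} is strictly stronger than \eqref{friedrich}.

The next lemma allows us to let $t$ tend to a singular time, without any knowledge of
the singularity.

\begin{lem}\label{lem-ext}
If the flow is smooth on $[0,T)$, $T<\infty$, and $\vol(M^n,g(t))\to0$ as $t\to T$,
then $\mu(t)\to\infty$.
\end{lem}

\begin{proof}
Solve the heat equation on $[t_0,T)$, starting from a normalized eigenspinor for
$\mu(t_0)$. Since $\partial_t|\psi|^2\le\Delta|\psi|^2$, the length of $\psi$ stays
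bounded, and hence $N(t)\to0$. We have $R\ge-|R_0|$ at all times. So \eqref{E} gives
$E(t)\le e^{|R_0|T/2}\mu(t_0)$, while \eqref{N} and \eqref{hardy} give
$N'\ge-(4n-2)E$. Integration yields
\[
1\ \le\ (4n-2)\,e^{|R_0|T/2}\,(T-t_0)\,\mu(t_0).\qedhere
\]
\end{proof}

\begin{thm}\label{thm-ext}
Let $(M^n,g)$ be a closed connected Riemannian spin manifold. Suppose that its Ricci
flow is smooth on $[0,T)$, $T<\infty$, and that the volume tends to zero as $t\to T$.
Then every eigenvalue of the Dirac operator of $g$ satisfies
\begin{equation}\label{est-ext}
\lambda^2\ \ge\ \frac{R_0}{4}+\frac1{\sigma(T)}\,,
\end{equation}
which is the inequality \eqref{intro}. Equality holds for some eigenvalue if and only
if $g$ carries a real Killing spinor.
\end{thm}

\begin{proof}
By Lemma \ref{lem-ext}, the function \eqref{mono} tends to $\sigma(T)$. Hence
$\mu(0)\ge1/\sigma(T)$, and \eqref{est-ext} follows from \eqref{mu}. If there is a real
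Killing spinor, then $q(T)=0$ and equality holds.

Conversely, let $\psi$ be a normalized eigenspinor of $D$ for which equality holds.
Then $\mu(0)=1/\sigma(T)$, the spinor $\psi$ is an eigenspinor of $\nabla^*\nabla$ for
$\mu(0)$, and $x=R_0/4$. The function \eqref{mono} is constant, so equality holds in
\eqref{ode} at $t=0$. By \eqref{F} and the strict monotonicity of $F$, we get
$x=(n-1)\mu(0)$. Thus $R_0>0$, and equality holds in \eqref{friedrich}.
\end{proof}

For $R_0\ge0$ we have $\sigma(T)\le c_nT$. For $R_0<0$, the right side of
\eqref{est-ext} is positive when $\sigma(T)<4/|R_0|$.

\begin{cor}\label{cor-ext}
Under the assumptions of Theorem \ref{thm-ext}, the following holds.
\begin{enumerate}
\item If $R_0\ge0$, then
$\displaystyle\lambda^2\ge\frac{R_0}{4}+\frac{n}{2(n-1)(n+4)\,T}$.
\item If $R_0<0$ and $\big(1+2|R_0|T/n\big)^{1+n/4}<n/(n-1)$, then $g$ has no harmonic
spinors.
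\end{enumerate}
\end{cor}

For a K\"ahler metric of real dimension $n=2m$, the time $T$ is cohomological. The
K\"ahler class at time $t$ is $[\omega]-4\pi t\,c_1$, and the flow is smooth precisely
as long as this class is K\"ahler \cite{TZ}. Theorem \ref{thm-ext} therefore applies
whenever the first non-K\"ahler class on this ray has vanishing $m$-th power. If
$[\omega]$ is a positive multiple of $c_1$, this is the case with $T=n/(2\bar R)$,
where $\bar R$ is the mean value of $R$.

\begin{cor}\label{cor-kahler}
Let $M^n$ be a closed K\"ahler spin manifold whose K\"ahler class is a positive
multiple of $c_1$. Then \eqref{intro} holds with $2R_0T/n=R_0/\bar R$. In particular,
if $R\ge0$, then
\[
\lambda^2\ \ge\ \frac{R_0}{4}+\frac{\bar R}{(n-1)(n+4)}\,.
\]
\end{cor}

The last term depends only on the K\"ahler class, however the scalar curvature is
distributed.

%------------------------------------------------------------------
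\section{Estimates in dimension three}
%------------------------------------------------------------------

Let $n=3$. We use the Ricci flow with $(r,\delta)$-cutoff of Perelman
\cite[\S\S 4--5]{P2}, in the form presented in \cite{KL}; see also \cite{MT}. Our
inequalities are scale invariant, so we may assume that the initial metric is
normalized. Fix a time $T_1$ with $q(T_1)>0$, and take the neck parameter
$\varepsilon$ sufficiently small.

The canonical neighbourhood scale $r\le1$ has a positive lower bound $r_*$ on
$[0,T_1]$ that does not depend on the surgery parameter $\delta$. For all sufficiently
small $\delta$, the flow with surgery exists and has finitely many singular times in
$[0,T_1]$. At a singular time $t_0$ it has the following properties, where
$\rho=\delta r$ and $h\le\delta\rho$.

\begin{enumerate}
\item[(a)] As $t\nearrow t_0$, the metrics converge smoothly on an open set $\Omega$,
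and the limiting scalar curvature is a proper function on $\Omega$. Each sublevel set
of $R(t)$ stays in a fixed compact subset of $\Omega$.
\item[(b)] The components of $\Omega$ on which $R>\rho^{-2}$ are discarded. The union
$\Omega'$ of the others consists of a compact set and finitely many horns
$S^2\times[0,1)$. On the boundary of each horn, $R\le4\rho^{-2}$. Every point of a horn
is the centre of a $2\varepsilon$-neck, so that $|\nabla R|\le R^{3/2}/12$ there.
\item[(c)] Each horn is cut along the middle sphere of a $\delta$-neck with central
scalar curvature $h^{-2}$. Its tip, on which $R>\rho^{-2}$, is replaced by a cap. The
metric on the retained side is unchanged, and each cut reduces the volume by at least
$h^3$.
\end{enumerate}

The scalar curvature of the caps is comparable to $h^{-2}$. Hence the bound
$R\ge R_0/q(t)$ survives the surgeries if $\delta$ is small. The spin structure extends
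over the caps. The time slices may be disconnected, which does not affect
\eqref{ode}.

\begin{lem}\label{lem-surg}
For every $\Lambda>0$ there is a constant $C$, independent of $\delta$, such that the
following holds for small $\delta$. If $t_0\le T_1$ is a singular time and
$\mu_-:=\liminf_{t\nearrow t_0}\mu(t)\le\Lambda$, then the manifold after surgery is
not empty, and its eigenvalue $\mu_+$ satisfies
\[
\mu_+\ \le\ \mu_-+Ch^4 .
\]
If no horn is cut, then $\mu_+\le\mu_-$.
\end{lem}

\begin{proof}
Choose times $t_j\nearrow t_0$ with $\mu(t_j)\to\mu_-$, and normalized eigenspinors
$\psi_j$ for $\mu(t_j)$. By \eqref{hardy} and $R\ge-|R_0|$, we have
$\int|R|\,|\psi_j|^2\le C$. By (a) and elliptic regularity, a subsequence converges
smoothly on $\Omega$ to a spinor field $\psi$. For small $\delta$ it satisfies
\[
\nabla^*\nabla\psi=\mu_-\psi,\qquad
\int|\psi|^2\le1,\qquad \int|R|\,|\psi|^2\le C,\qquad
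\int_{\{R\le\rho^{-2}\}}|\psi|^2\ge\frac12 .
\]
In particular, $\Omega'$ is not empty. For a compactly supported Lipschitz function $w$
on $\Omega'$, integration by parts gives
\begin{equation}\label{parts}
\int|\nabla(w\psi)|^2\ =\ \int\big(\mu_-w^2+|\nabla w|^2\big)|\psi|^2 .
\end{equation}
Together with \eqref{hardy} this implies
\begin{equation}\label{agmon}
\int\Big(\frac R8-\mu_-\Big)w^2|\psi|^2\ \le\ \int|\nabla w|^2|\psi|^2 .
\end{equation}
The inequality \eqref{agmon} extends to bounded $w$ with
$|\nabla w|^2\le \mathrm{const}\cdot(1+|R|)$. Indeed, multiply $w$ by a cutoff function
of $R/j$, let $j\to\infty$, and use (b) and dominated convergence.

We apply it to the function $w$ that equals $\max\{1,(\rho^2R/4)^2\}$ on the horns and
$1$ elsewhere, truncated at a large value. On $\{w>1\}$ we have
$|\nabla w|^2\le Rw^2/36$ by (b), and $\mu_-\le R/32$ if $\delta$ is small. Since
$\frac18-\frac1{36}-\frac1{32}>\frac1{16}$, removing the truncation gives
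\begin{equation}\label{decay}
\int_{\{w>1\}}R\,w^2|\psi|^2\ \le\ 16\Lambda+2|R_0| .
\end{equation}

Let $\chi$ be a function on $\Omega'$ that vanishes on the tips of the horns and equals
$1$ on the retained part, except within distance $h$ of the cutting spheres. We may
assume $|\nabla\chi|\le2/h$. On the support of $\nabla\chi$ we have
$R\ge h^{-2}/2$, and hence $|\nabla\chi|^2\le8R$ and $w\ge(\rho/h)^4/64$. Moreover,
$\rho^2=\delta r\rho\ge r_*h$. Thus \eqref{decay} yields
\[
\int|\nabla\chi|^2|\psi|^2\ \le\ C\,(h/\rho)^8\ \le\ C\,(h/r_*)^4 .
\]
By (c), $\chi\psi$ extends by zero to the manifold after surgery, and
$\int\chi^2|\psi|^2\ge\frac12$. Now \eqref{parts} with $w=\chi$ proves the estimate. If
no horn is cut, then $\nabla\chi=0$.
\end{proof}

\begin{prop}\label{prop-surg}
Let $(M^3,g)$ be a closed Riemannian spin manifold. Suppose that $q(T_1)>0$ and
$\mu(0)\,\sigma(T_1)<1$. Then, for all sufficiently small $\delta$, the Ricci flow with
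surgery is not extinct at time $T_1$.
\end{prop}

\begin{proof}
The solution of $y'=c_3y^2-R_0y/(2q)$ with $y(0)=\mu(0)$ is
\[
y(t)\ =\ \frac{q(t)^{3/4}\,\mu(0)}{1-\mu(0)\,\sigma(t)}\,.
\]
It is bounded on $[0,T_1]$, and we put $\Lambda=1+\max y$. Between singular times,
$\mu$ satisfies \eqref{ode}.

The total volume lost in surgeries is at most $e^{|R_0|T_1}\vol(M^3,g)$. By (c), the
same bound holds for the sum of $h^3$ over all times at which a horn is cut. As long as
$\mu\le\Lambda$, Lemma \ref{lem-surg} therefore bounds the sum of all upward jumps of
$\mu$ by $C\sup h$, which tends to zero with $\delta$. By Gronwall's lemma,
$\mu\le y+\frac12$ on this time interval if $\delta$ is small. Hence $\mu$ never
reaches $\Lambda$, and by Lemma \ref{lem-surg} the manifold never becomes empty.
\end{proof}

Now suppose that $\pi_1(M^3)$ is finite. A \emph{sweepout} is a continuous path of maps
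$u_s:S^2\to M^3$, $s\in[0,1]$, in $C^0\cap W^{1,2}$, such that $u_0$ and $u_1$ are
constant and the induced map $S^3\to M^3$ has nonzero degree. The \emph{width} is
\[
W\ :=\ \inf_{u}\ \max_{s}\ \mathrm{area}(u_s)\ >\ 0 .
\]
Sweepouts lift to the universal cover, so the cover has the same width. The unit sphere
has $W=4\pi$.

We need two known facts about the width of a homotopy sphere. First, Colding and
Minicozzi \cite{CM1}, \cite{CM2} proved that along a smooth Ricci flow
\begin{equation}\label{width}
W'\ \le\ -4\pi-\tfrac12R_t\,W
\end{equation}
in the sense of upper forward difference quotients. Their argument applies to each
nontrivial homotopy class of sweepouts. Second, the width does not increase at a
surgery. The reason is that each new component receives maps of degree one from a
component at times $t\nearrow t_0$, with Lipschitz constants tending to $1$; see
\cite{P3} and \cite[Chapters 15 and 18]{MT}.

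\begin{thm}\label{thm-three}
Let $(M^3,g)$ be a closed connected Riemannian spin manifold with finite fundamental
group and width $W$. Then every eigenvalue of the Dirac operator satisfies
\begin{equation}\label{est-three}
\lambda^2\ \ge\ \frac{R_0}{4}+\frac{R_0}{8}\cdot
\frac{1}{1-\big(1-R_0W/24\pi\big)_+^{7}}\,.
\end{equation}
For $R_0=0$ the right side means $3\pi/(7W)$. Equality holds on the round sphere.
\end{thm}

\begin{proof}
Eigenspinors lift to the universal cover, so we may assume that $M^3$ is simply
connected. If $R_0W\ge24\pi$, then \eqref{est-three} is \eqref{friedrich}. This
includes the round sphere, where $R_0W=24\pi$.

Suppose that $R_0W<24\pi$. Define $T>0$ by
\[
4\pi\int_0^Tq(t)^{-3/4}\,dt\ =\ W .
\]
Then $q(T)^{1/4}=1-R_0W/24\pi$, and the right side of \eqref{est-three} equals
$R_0/4+1/\sigma(T)$. By \eqref{mu} it suffices to prove $\mu(0)\,\sigma(T)\ge1$.

Assume the contrary. Then there is $T_1>T$ with $q(T_1)>0$ and
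$\mu(0)\,\sigma(T_1)<1$. By Proposition \ref{prop-surg}, a Ricci flow with surgery has
a nonempty component at time $T_1$. All components of this flow are homotopy spheres.
Trace the given component back to time $0$, and integrate \eqref{width} using
$R_t\ge R_0/q$. Its width $W_1$ then satisfies
\[
q(T_1)^{-3/4}\,W_1\ \le\ W-4\pi\int_0^{T_1}q(t)^{-3/4}\,dt\ <\ 0,
\]
which is impossible.
\end{proof}

\begin{cor}\label{cor-three}
Under the assumptions of Theorem \ref{thm-three}, the following holds.
\begin{enumerate}
\item If $R\ge0$, then $\displaystyle\lambda^2\ge\frac{R_0}{4}+\frac{3\pi}{7W}$.
\item If $R_0W>-24\pi\big((3/2)^{1/7}-1\big)\approx-4.5$, then there are no harmonic
spinors.
\end{enumerate}
\end{cor}

Some lower bound on $R_0W$ is necessary in the second statement, because Hitchin
\cite{Ht} found metrics with harmonic spinors on $S^3$.

The following example shows that the first statement does not follow from Hijazi's
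inequality. Let $\phi$ be a smooth convex function that vanishes exactly on
$(-\infty,0]$. For small $s>0$ consider the convex hypersurface
\[
M_s\ :=\ \Big\{x\in\mathbb R^4:\ \sum_{j=1}^4\phi\Big(\frac{|x_j|-1}{s}\Big)=1\Big\}.
\]
As $s\to0$, it converges to the boundary of a cube. Slicing by hyperplanes shows that
its width stays bounded. By Corollary \ref{cor-three}, the Dirac operators of the $M_s$
have a uniform spectral gap.

On the other hand, $M_s$ is flat wherever at most two of the numbers $|x_j|$ exceed
$1$. Its curvature is therefore supported within distance $O(s)$ of the edges of the
cube. The edges have codimension two in $M_s$. A logarithmic cutoff function shows that
the first eigenvalue of the conformal Laplacian is $O(1/|\log s|)$, so Hijazi's lower
bound tends to zero.

%------------------------------------------------------------------
\section{Manifolds near the limiting case}
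%------------------------------------------------------------------

B\"ar and Dahl \cite{BD} showed that \eqref{friedrich} is almost attained on every
closed spin manifold that admits positive scalar curvature. Almost equality therefore
restricts the topology only if the geometry is controlled at small scales.
Theorem \ref{thm-mono} shows that an isoperimetric condition is enough.

We recall Perelman's pseudolocality theorem \cite[\S 10]{P1}; see
\cite[Theorem 1.6 and Remark 1.7]{HKRX} for the form used here. There is $\delta_n>0$
with the following property. Let $(M^n,g)$ be closed with $R\ge0$. Suppose that every
smooth domain $U$ contained in a ball of radius $\rho$ satisfies
\begin{equation}\label{iso}
\vol(\partial U)^n\ \ge\ (1-\delta_n)\,I_n\,\vol(U)^{n-1},
\end{equation}
where $I_n$ is the Euclidean isoperimetric constant. Then the Ricci flow is smooth up
to a time $\tau=\tau(n,\rho)>0$. On $[\tau/2,\tau]$ its curvature is bounded from
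above, and its injectivity radius from below, in terms of $n$ and $\rho$.

\begin{thm}\label{thm-stab}
For $n\ge3$ and $\rho>0$ there is $\eta=\eta(n,\rho)>0$ with the following property.
Let $(M^n,g)$ be a closed connected Riemannian spin manifold with $R\ge n(n-1)$ that
satisfies \eqref{iso} in all balls of radius $\rho$. If the Dirac operator has an
eigenvalue with $|\lambda|\le\frac n2+\eta$, then $M^n$ admits an Einstein metric with
a real Killing spinor for the given spin structure.
\end{thm}

\begin{proof}
Let $(M_i,g_i)$ be a sequence of counterexamples with $\eta_i\to0$. By
\eqref{friedrich} and \eqref{mu}, the minima of their scalar curvatures tend to
$n(n-1)$, and $\mu_i(0)\to n/4$. We may assume $\tau<1/(2(n-1))$, and we put
\[
R^*(t)\ :=\ \frac{n(n-1)}{1-2(n-1)t}\,.
\]
The flows $g_i(t)$ have scalar curvature at least $R^*(t)$. The function
$R^*/(4(n-1))$ solves $y'=c_ny^2-\frac12R^*y$ with $y(0)=n/4$. Hence \eqref{ode} and
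\eqref{mu} give
\begin{equation}\label{limit}
\mu_i(\tau)\ \longrightarrow\ \frac{R^*(\tau)}{4(n-1)}\,,\qquad
\min R\big(g_i(\tau)\big)\ \longrightarrow\ R^*(\tau).
\end{equation}

Choose base points at which the last minimum is attained. By Hamilton's compactness
theorem \cite{Ha2}, a subsequence of the pointed flows converges smoothly on
$(\tau/2,\tau]$ to a complete connected Ricci flow. On the limit, $v=R-R^*$ is
nonnegative, vanishes at the base point at time $\tau$, and satisfies
\[
\partial_tv\ =\ \Delta v+2\Big|\Ric-\frac Rn\,g\Big|^2+\frac2n(R+R^*)\,v .
\]
By the strong maximum principle, $v=0$ and the limit is Einstein. It is compact by
Myers' theorem, so it is diffeomorphic to $M_i$ for large $i$.

After passing to a further subsequence, all the $M_i$ induce the same spin structure on
the limit. By \eqref{limit}, the limit metric at time $\tau$ has $\mu=R/(4(n-1))$. Since
$R$ is constant, \eqref{SL} shows that equality holds in \eqref{friedrich}. Thus there
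is a real Killing spinor, a contradiction.
\end{proof}

In even dimensions other than six, the round sphere is the only closed manifold with a
real Killing spinor \cite{B2}. This gives a differentiable sphere theorem.

\begin{cor}\label{cor-sphere}
Let $n\ne6$ be even, and let $(M^n,g)$ satisfy the geometric assumptions of
Theorem \ref{thm-stab}. If $M^n$ is not diffeomorphic to $S^n$, then every eigenvalue
of the Dirac operator satisfies $|\lambda|>\frac n2+\eta(n,\rho)$.
\end{cor}

%------------------------------------------------------------------
\end{document}
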